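\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\St}{\mathbb S}
\newcommand{\vv}{\varepsilon}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title{Averaging principles for two-time-scale SPDEs\\ with $\alpha$-stable noises: Short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bao, Yin and Yuan proved three strong averaging principles for stochastic partial differential equations (SPDEs) with cylindrical $\alpha$-stable noise. Two concern a fast Markov chain, and the third concerns a fast SPDE coupled to the slow one. We derive all three from one elementary convolution estimate. For the coupled system, we freeze the fast equation at finitely many deterministic points, the values of a fixed simple approximation of the averaged solution. This requires no time regularity of the slow component, no moment bounds for the coupled system that are uniform in the scale parameter, and no Poisson equation. For Markov switching, Young's dyadic argument replaces the two nested time grids of the original proof and gives a better rate.
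\end{abstract}

\noindent\textit{Keywords:} $\alpha$-stable process; averaging principle; Markov switching; simple process; strong convergence.

\section{Introduction}

Many proofs of stochastic averaging follow Khasminskii \cite{K68}. One cuts time into intervals whose length depends on the scale parameter $\vv$, freezes the slow component on each interval, and balances the resulting errors. See Freidlin and Wentzell \cite{FW} and Yin and Zhang \cite{YZ} for the finite-dimensional theory of averaging, and Cerrai and Freidlin \cite{CF} for SPDEs with Wiener noise.

For cylindrical $\alpha$-stable noise, whose solution theory is due to Priola and Zabczyk \cite{PZ}, solutions are only mild and in general have no second moment. In this setting Bao, Yin and Yuan \cite{BYY} obtained three main results by time discretization: a rate of convergence for fast Markov switching (their Theorem 2.1), convergence for switching with several classes (Theorem 2.3), and convergence for a coupled pair of SPDEs (Theorem 3.1). The last result has since been extended and quantified. Kong, Shi and Sun \cite{KSS} treated McKean--Vlasov equations, and Li \textit{et al.} \cite{LSWX} treated unbounded, time-dependent coefficients. Both keep Khasminskii's scheme, with its uniform moment bounds, its estimate on time increments of the slow component, and its $\vv$-dependent mesh. Sun and Xie \cite{SX} obtained the order $1-1/\alpha$ for smoother coefficients, using Galerkin approximation and a Poisson equation.

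The purpose of this paper is to prove the three theorems of \cite{BYY} with less machinery. In each case we split the difference of the drifts into an oscillating part and a remainder. Lemma~\ref{key} reduces the problem to bounding ordinary time integrals of the oscillating part, with no semigroup in them. For Markov switching, that bound follows from Duhamel's formula and the dyadic argument of Young \cite{Y}.

The main simplification concerns the coupled system. The averaged solution $\bar X$ does not depend on $\vv$, so it can be approximated in $L^1$, once and for all, by a step process $U$ with finitely many values. We solve the fast equation frozen at each of these values, always with the original noise and initial point, and at time $t$ we use the solution indexed by $U(t)$. The oscillating part is then controlled by finitely many ergodic averages with deterministic parameters. The cost of replacing the slow component $X^\vv$ by $U$ is controlled by $|X^\vv-\bar X|+|\bar X-U|$. Gronwall's inequality absorbs the first term, and the second is small by the choice of $U$. Thus no a priori estimate on $X^\vv$ is needed.

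The ingredients have precedents. Step approximation of the averaged path is classical when that path is deterministic and the fast motion does not depend on the slow one; see \cite[Chapter 7]{FW}. Pei, Schmalfuss and Xu \cite{PSX} use frozen solutions pathwise, together with their Lipschitz dependence on the frozen value, within a time discretization for fractional noise. Young-type estimates were used for averaging by Hairer and Li \cite{HL} and by Li and Sieber \cite{LS}. The identity behind Lemma~\ref{key} is standard for analytic semigroups; compare Pazy \cite[Section 4.3]{P}. Lemmas \ref{reg}, \ref{contr} and \ref{frozen} are known in substance \cite{BYY,CF}, as is the second moment bound for occupation times in Lemma~\ref{osc} \cite{YZ}. We prove all of them, and no result of \cite{BYY} is assumed.

Section~\ref{sec2} sets up the common tools and treats Markov switching. Section~\ref{sec3} treats the coupled system and can be read directly after Lemma~\ref{key}.

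\section{SPDEs with fast Markov switching}\label{sec2}

Let $(H,\langle\cdot,\cdot\rangle,|\cdot|)$ be a real separable Hilbert space with orthonormal basis $\{e_k\}_{k\ge1}$, and let $\alpha,\beta\in(1,2]$. Put
\[
L(t)=\sum_{k\ge1}\beta_kL_k(t)e_k,\qquad Z(t)=\sum_{k\ge1}q_kZ_k(t)e_k,
\]
where $\beta_k,q_k>0$, the $L_k$ are independent standard symmetric $\alpha$-stable processes, and the $Z_k$ are independent standard symmetric $\beta$-stable processes. We never assume that $L$ is independent of $Z$ or of the Markov chains below. Fix $T>0$, let $\vv\in(0,1]$, and write $\|\xi\|_p=(\E|\xi|^p)^{1/p}$. Constants hidden in $\lesssim$ may depend on $T$, the exponents and the data, but not on $\vv$ or on the time variables. Throughout, we assume:
\begin{itemize}
\item[(A1)] $A$ is self-adjoint and $Ae_k=-\lambda_ke_k$, where $0<\lambda_1\le\lambda_2\le\cdots\to\infty$.
\end{itemize}

We use two standard inequalities. The first is taken from \cite[Section 4]{PZ}. For bounded deterministic functions $\psi_k$ and $1\le m<\alpha$,
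\begin{equation}\label{stable}
\Big\|\sum_ke_k\int_0^t\psi_k\dd L_k\Big\|_m\le c_{m,\alpha}\Big(\sum_k\int_0^t|\psi_k(s)|^\alpha\dd s\Big)^{1/\alpha}.
\end{equation}
Indeed, for finitely many $\zeta_k=\int_0^t\psi_k\dd L_k$, symmetry and Khintchine's inequality give $\E(\sum\zeta_k^2)^{m/2}\le c_m\E|\sum\zeta_k|^m$, and $\sum\zeta_k$ is symmetric stable with scale $(\sum\int_0^t|\psi_k|^\alpha)^{1/\alpha}$. The same holds for $Z_k$, with $\beta$ in place of $\alpha$.

In particular, if $\sum\beta_k^\alpha/\lambda_k<\infty$, then $W(t)=\int_0^t\e^{(t-s)A}\dd L(s)$ is bounded and continuous in $L^m$ on $[0,\infty)$. We take jointly measurable versions of such stochastic convolutions. Every equation below has additive noise and Lipschitz drift, and is understood in the mild sense. Picard iteration solves it path by path. By Gronwall's inequality, the solution is bounded in $L^m$ on bounded time intervals whenever its stochastic convolutions are. For an autonomous equation driven by one such noise, the solution is a Markov process \cite[Section 5]{PZ}.

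For the second inequality, let $\xi$ be a measurable Markov process with transition semigroup $(P_h)$, and let $\phi$ be a bounded measurable function with values in $\mathbb R$ or $H$. For $0\le s\le t\le T$, expanding the square gives
\begin{equation}\label{cov}
\begin{split}
\E\Big|\int_s^t\phi(\xi(u))\dd u\Big|^2
&=2\int_s^t\!\int_0^{t-u}\E\big\langle\phi(\xi(u)),P_h\phi(\xi(u))\big\rangle\dd h\dd u\\
&\le2(t-s)\,\sup|\phi|\,\sup_{u\le T}\int_0^T\E|P_h\phi(\xi(u))|\dd h.
\end{split}
\end{equation}

All three averaging theorems will follow from the next lemma.

\begin{lem}\label{key}
Let $p\ge1$ and $\eta,K\ge0$. Let $G,R$ be measurable $H$-valued processes, bounded in $L^p$ on $[0,T]$, and set $D(t)=\int_0^t\e^{(t-u)A}\{G(u)+R(u)\}\dd u$. Suppose that, for $0\le s\le t\le T$,
\[
\Big\|\int_s^tG(u)\dd u\Big\|_p\le\eta\sqrt{t-s},\qquad
\int_0^t\|R(u)\|_p\dd u\le\eta+K\int_0^t\|D(u)\|_p\dd u.
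\]
Then $\sup_{t\le T}\|D(t)\|_p\le(1+3\sqrt T)\,\e^{KT}\eta$.
\end{lem}

\begin{proof}
For $u<t$ we have $\e^{(t-u)A}=\e^{tA}-\int_0^uA\e^{(t-s)A}\dd s$. Hence
\[
\int_0^t\e^{(t-u)A}G(u)\dd u=\e^{tA}\int_0^tG(u)\dd u-\int_0^tA\e^{(t-s)A}\int_s^tG(u)\dd u\dd s.
\]
Fubini's theorem applies because $\|A\e^{(t-s)A}\|\le(t-s)^{-1}$ and $G$ is bounded in $L^1$. The right side has $L^p$ norm at most $\eta\sqrt t+\eta\int_0^t(t-s)^{-1/2}\dd s=3\eta\sqrt t$. Therefore $\|D(t)\|_p\le(1+3\sqrt T)\eta+K\int_0^t\|D(u)\|_p\dd u$, and Gronwall's inequality applies.
\end{proof}

\subsection{Switching within one weakly irreducible class}

Let $r^\vv$ be a Markov chain on $\St=\{1,\dots,n\}$ with a fixed initial state and generator $Q^\vv=\tilde Q/\vv+\hat Q$, where $\tilde Q$ and $\hat Q$ are generators. Consider
\begin{equation}\label{switch}
\mathrm dX^\vv(t)=\{AX^\vv(t)+b(X^\vv(t),r^\vv(t))\}\dd t+\mathrm dL(t),\qquad X^\vv(0)=x,
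\end{equation}
under the following conditions.
\begin{itemize}
\item[(A2)] The map $b(\cdot,i):H\to H$ is Lipschitz for every $i\in\St$.
\item[(A3)] $\sum_k\beta_k^\alpha/\lambda_k^{1-\alpha\theta}<\infty$ for some $\theta\in(0,1/\alpha)$.
\end{itemize}
In this subsection $\tilde Q$ is weakly irreducible, that is, it has exactly one stationary distribution $\nu$. Since $\St$ is finite, every row of $\e^{t\tilde Q}$ then converges to $\nu$ exponentially fast. With $\bar b(z)=\sum_i\nu_ib(z,i)$, the averaged equation is
\begin{equation}\label{avg}
\mathrm d\bar X(t)=\{A\bar X(t)+\bar b(\bar X(t))\}\dd t+\mathrm dL(t),\qquad\bar X(0)=x.
\end{equation}

\begin{thm}\label{single}
Assume \textup{(A1)--(A3)} and $x\in\mathcal D((-A)^\theta)$. Let $p\in(1,\alpha)$, put $\kappa=1/p-1/\alpha$, and let $0<a<\min\{\theta,\kappa\}$. Then
\[
\sup_{t\le T}\|X^\vv(t)-\bar X(t)\|_p\lesssim\vv^a.
\]
\end{thm}

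Theorem 2.1 of \cite{BYY} asserts the bound $\vv^{\rho\theta}$ for $\rho<(\alpha-p)/(\alpha-p+p\theta\alpha)$. That condition reads $\rho\theta<\theta\kappa/(\theta+\kappa)$. Since $\theta\kappa/(\theta+\kappa)<\min\{\theta,\kappa\}$, Theorem~\ref{single} contains their result and improves the rate.

The proof uses two lemmas, both under the assumptions of the theorem. Define $m$ by $1/m+a=1/p$, and note that $p<m<\alpha$ and $a<1/2$.

\begin{lem}\label{reg}
For $0\le t\le t+h\le T$, we have $\|\bar X(t+h)-\bar X(t)\|_m\lesssim h^\theta$.
\end{lem}

\begin{proof}
We bound the increments of the three terms in the mild form of \eqref{avg}. From $1-\e^{-\lambda h}\le\min\{1,\lambda h\}\le(\lambda h)^\theta$ we get
\[
|(\e^{hA}-I)\e^{tA}x|\le h^\theta|(-A)^\theta x|,\qquad\|(\e^{hA}-I)\e^{uA}\|\le(h/u)^\theta.
\]
The drift is bounded in $L^m$, so the increment of its convolution has norm $\lesssim h+\int_0^t(h/u)^\theta\dd u\lesssim h^\theta$. Finally, \eqref{stable} and (A3) give
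\[
\|W(t+h)-W(t)\|_m^\alpha
\lesssim\sum_k\frac{\beta_k^\alpha}{\lambda_k}\big\{(1-\e^{-\lambda_kh})^\alpha+1-\e^{-\alpha\lambda_kh}\big\}
\lesssim\sum_k\frac{\beta_k^\alpha}{\lambda_k}(\lambda_kh)^{\alpha\theta}\lesssim h^{\alpha\theta}.\qedhere
\]
\end{proof}

\begin{lem}\label{osc}
Let $v:\St\to[-1,1]$ satisfy $\int_0^\infty|\e^{t\tilde Q}v|_\infty\dd t<\infty$, where $|\cdot|_\infty$ is the maximum norm. Then, for $i\in\St$ and $0\le s\le t\le T$,
\begin{equation}\label{young}
\Big\|\int_s^tb(\bar X(u),i)\,v(r^\vv(u))\dd u\Big\|_p\lesssim\vv^a\sqrt{t-s}.
\end{equation}
\end{lem}

\begin{proof}
Stochastic matrices do not increase the maximum norm, so Duhamel's formula
\[
\e^{hQ^\vv}v=\e^{h\tilde Q/\vv}v+\int_0^h\e^{(h-u)Q^\vv}\hat Q\,\e^{u\tilde Q/\vv}v\dd u
\]
gives $\int_0^T|\e^{hQ^\vv}v|_\infty\dd h\lesssim\vv$. Put $J(s,t)=\int_s^tv(r^\vv(u))\dd u$. By \eqref{cov}, $\E|J(s,t)|^2\lesssim\vv(t-s)$. Since $|J(s,t)|\le t-s$ and $1/a>2$, it follows that
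\begin{equation}\label{J}
\|J(s,t)\|_{1/a}\lesssim\vv^a(t-s)^{1-a}.
\end{equation}

Let $\varphi(u)=b(\bar X(u),i)$. Divide $[s,t]$ into $2^j$ intervals of length $h_j=2^{-j}(t-s)$, and let $S_j=\sum_u\varphi(u)J(u,u+h_j)$, summed over their left endpoints. By (A2) and Lemma~\ref{reg}, $\varphi$ is $\theta$-H\"older in $L^m$, so $S_j$ converges in $L^p$ to the integral in \eqref{young}. The difference $S_j-S_{j-1}$ is a sum of $2^{j-1}$ terms of the form $\{\varphi(u+h_j)-\varphi(u)\}J(u+h_j,u+2h_j)$. H\"older's inequality, \eqref{J} and $a<\theta$ now give
\[
\|S_0\|_p+\sum_{j\ge1}\|S_j-S_{j-1}\|_p
\lesssim\vv^a(t-s)^{1-a}+\vv^a\sum_{j\ge1}2^jh_j^{1+\theta-a}
\lesssim\vv^a(t-s)^{1-a}.
\]
This proves \eqref{young}, since $a<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{single}]
The process $D=X^\vv-\bar X$ has the form required in Lemma~\ref{key}, with
\[
R=b(X^\vv,r^\vv)-b(\bar X,r^\vv),\qquad
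G=b(\bar X,r^\vv)-\bar b(\bar X)=\sum_{i\in\St}b(\bar X,i)\,v_i(r^\vv),
\]
where $v_i=\one_{\{i\}}-\nu_i$. By (A2), $|R|\lesssim|D|$. Each $\e^{t\tilde Q}v_i$ decays exponentially, so Lemma~\ref{osc} applies to every summand of $G$. Hence the hypotheses of Lemma~\ref{key} hold with $\eta\lesssim\vv^a$.
\end{proof}

\subsection{Switching among several irreducible classes}

Now let $\St=\St_1\cup\dots\cup\St_l$ be a partition and $\tilde Q=\operatorname{diag}(\tilde Q_1,\dots,\tilde Q_l)$, where $\tilde Q_k$ is irreducible on $\St_k$ with stationary distribution $\nu^k$. Put $\bar r^\vv(t)=k$ when $r^\vv(t)\in\St_k$, and $\bar b(z,k)=\sum_{i\in\St_k}\nu_i^kb(z,i)$. Let $\bar r$ be a Markov chain on $\{1,\dots,l\}$ that starts at $\bar r^\vv(0)$ and has generator $\bar Q_{kk'}=\sum_{i\in\St_k}\sum_{j\in\St_{k'}}\nu_i^k\hat Q_{ij}$. The averaged equation becomes
\begin{equation}\label{avg2}
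\mathrm d\bar X(t)=\{A\bar X(t)+\bar b(\bar X(t),\bar r(t))\}\dd t+\mathrm dL(t),\qquad\bar X(0)=x.
\end{equation}

A strong comparison of \eqref{switch} with \eqref{avg2} depends on how $r^\vv$ and $\bar r$ are coupled. By \cite[Theorem 7.4]{YZ}, $\bar r^\vv$ converges in law to $\bar r$ in the Skorokhod space. The proof of \cite[Theorem 2.3]{BYY} works in a Skorokhod representation, where this convergence is almost sure. The following estimate holds for every coupling.

\begin{thm}\label{multi}
Assume \textup{(A1)--(A3)}, let $x,p,a$ be as in Theorem~\ref{single}, and let $\bar X$ solve \eqref{avg2}. Then
\[
\sup_{t\le T}\|X^\vv(t)-\bar X(t)\|_p\lesssim\vv^a+d_\vv^{\,a},\qquad
d_\vv:=\int_0^T\Prob(\bar r^\vv(t)\ne\bar r(t))\dd t.
\]
In particular, the left side tends to zero if $\bar r^\vv\to\bar r$ almost surely in the Skorokhod space.
\end{thm}

\begin{proof}
The proofs of Lemmas \ref{reg} and \ref{osc} used neither weak irreducibility nor any property of the drift of $\bar X$ beyond boundedness in $L^m$, so both remain valid. For $i\in\St_k$ put $v_i=\one_{\{i\}}-\nu_i^k\one_{\St_k}$. Again $\e^{t\tilde Q}v_i$ decays exponentially, and Lemma~\ref{osc} applies to the summands of
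\[
G=b(\bar X,r^\vv)-\bar b(\bar X,\bar r^\vv)=\sum_{i\in\St}b(\bar X,i)\,v_i(r^\vv).
\]
With $D=X^\vv-\bar X$, the remainder $R=b(X^\vv,r^\vv)-\bar b(\bar X,\bar r)-G$ satisfies
\[
|R|\lesssim|D|+(1+|\bar X|)\one_{\{\bar r^\vv\ne\bar r\}}.
\]
H\"older's inequality gives $\|R(t)\|_p\lesssim\|D(t)\|_p+\Prob(\bar r^\vv(t)\ne\bar r(t))^a$. By Jensen's inequality in $t$, Lemma~\ref{key} applies with $\eta\lesssim\vv^a+d_\vv^{\,a}$.

Convergence in the Skorokhod space implies convergence at almost every time. Since the state space is finite, dominated convergence then gives $d_\vv\to0$.
\end{proof}

\begin{rem}
Some condition on the coupling is necessary. Take two classes with one state each, $\tilde Q=0$, an irreducible $\hat Q$, and $b(z,i)=i\,e_1$ for $i=1,2$. If $\bar r$ is independent of $r^\vv$, then for $t>0$ the error $\|X^\vv(t)-\bar X(t)\|_p$ is positive and does not depend on $\vv$.
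\end{rem}

\section{SPDEs coupled to a fast equation with stable noise}\label{sec3}

For $x,y\in H$, consider the system
\begin{align}
\mathrm dX^\vv(t)&=\{AX^\vv(t)+b(X^\vv(t),Y^\vv(t))\}\dd t+\mathrm dL(t),&X^\vv(0)&=x,\label{slow}\\
\mathrm dY^\vv(t)&=\vv^{-1}\{BY^\vv(t)+f(X^\vv(t),Y^\vv(t))\}\dd t+\vv^{-1/\beta}\dd Z(t),&Y^\vv(0)&=y,\label{fast}
\end{align}
where $b,f:H\times H\to H$. We impose the following conditions.
\begin{itemize}
\item[(B1)] $A$ satisfies (A1), and $B$ is self-adjoint with $Be_k=-\mu_ke_k$ and $0<\mu_1\le\mu_2\le\cdots\to\infty$.
\item[(B2)] $|b|\le M$ and $|b(x_1,y_1)-b(x_2,y_2)|\le K_1(|x_1-x_2|+|y_1-y_2|)$.
\item[(B3)] $|f(x_1,y_1)-f(x_2,y_2)|\le K_2|x_1-x_2|+K_3|y_1-y_2|$.
\item[(B4)] $\sum_k\beta_k^\alpha/\lambda_k<\infty$ and $\sum_kq_k^\beta/\mu_k<\infty$.
\end{itemize}
For $z,w\in H$, let $Y^z(t;w)$ solve the frozen equation
\begin{equation}\label{froz}
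\mathrm dY(t)=\{BY(t)+f(z,Y(t))\}\dd t+\mathrm dZ(t),\qquad Y(0)=w.
\end{equation}
When $K_3<\mu_1$, Lemma~\ref{frozen} below shows that \eqref{froz} has a unique invariant probability measure $\pi^z$ and that
\begin{equation}\label{bbar}
\bar b(z)=\int_Hb(z,w)\,\pi^z(\mathrm dw)
\end{equation}
is Lipschitz. In this section $\bar X$ solves \eqref{avg} with this $\bar b$.

\begin{thm}\label{coupled}
Assume \textup{(B1)--(B4)} and $\gamma:=\mu_1-K_3>0$. Then, for all $x,y\in H$ and $p\ge1$,
\[
\lim_{\vv\to0}\ \sup_{t\le T}\E|X^\vv(t)-\bar X(t)|^p=0.
\]
\end{thm}

This contains \cite[Theorem 3.1]{BYY}, which gives convergence at each $t$ for $p\in(1,\alpha)$. That theorem assumes in addition (A3), $x\in\mathcal D((-A)^{1/2})$, and that $f$ has partial G\^ateaux derivatives bounded by $K_2$ and $K_3$.

We first prove two standard facts about the fast equation, under the assumptions of the theorem.

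\begin{lem}\label{contr}
For $i=1,2$, let $Y_i$ solve \eqref{fast} with initial value $y_i$ and with $X^\vv$ replaced by a process $X_i$ with locally integrable paths. Then, almost surely, for all $t\ge0$,
\[
|Y_1(t)-Y_2(t)|\le\e^{-\gamma t/\vv}|y_1-y_2|+\frac{K_2}{\vv}\int_0^t\e^{-\gamma(t-s)/\vv}|X_1(s)-X_2(s)|\dd s.
\]
\end{lem}

\begin{proof}
The noise cancels, so $\Delta(t)=\e^{\mu_1t/\vv}|Y_1(t)-Y_2(t)|$ satisfies
\[
\Delta(t)\le|y_1-y_2|+\frac{K_2}{\vv}\int_0^t\e^{\mu_1s/\vv}|X_1(s)-X_2(s)|\dd s+\frac{K_3}{\vv}\int_0^t\Delta(s)\dd s.
\]
Apply Gronwall's inequality and multiply by $\e^{-\mu_1t/\vv}$.
\end{proof}

For a deterministic $z\in H$, let $Y^{\vv,z}$ solve \eqref{fast} with $X^\vv$ replaced by $z$. The noise $Z$ and the initial value $y$ are unchanged. Below, $c_z$ denotes constants that may depend on $z$ and the data, but not on $\vv$, $w$ or the time variables.

\begin{lem}\label{frozen}
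Equation \eqref{froz} has a unique invariant probability measure $\pi^z$, and the map \eqref{bbar} is Lipschitz. Moreover,
\begin{equation}\label{lln}
\E\Big|\int_s^t\{b(z,Y^{\vv,z}(u))-\bar b(z)\}\dd u\Big|\le c_z\sqrt{\vv(t-s)},\qquad0\le s\le t\le T.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{stable}, (B4) and the mild form of \eqref{froz}, the finite number $\Lambda=\sup_{s\le t}\E|Y^z(s;w)|$ satisfies $\Lambda\le|w|+(|f(z,0)|+K_3\Lambda)/\mu_1+c$, with $c$ independent of $t$. Thus
\begin{equation}\label{mom}
\sup_{t\ge0}\E|Y^z(t;w)|\le c_z(1+|w|).
\end{equation}
Let $(P_t)$ be the transition semigroup of \eqref{froz}, and let $\phi$ be Lipschitz with values in $\mathbb R$ or $H$. Lemma~\ref{contr} with $\vv=1$ gives $\Lip(P_t\phi)\le\e^{-\gamma t}\Lip(\phi)$. Hence
\begin{equation}\label{mix}
|P_{t+s}\phi(w)-P_t\phi(w)|=|\E P_t\phi(Y^z(s;w))-P_t\phi(w)|\le c_z\Lip(\phi)\,\e^{-\gamma t}(1+|w|).
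\end{equation}
As $t\to\infty$, the laws of $Y^z(t;w)$ are therefore Cauchy in the $1$-Wasserstein metric, which is complete. Their limit $\pi^z$ does not depend on $w$, because $\Lip(P_t\phi)\to0$. It is invariant, because $\pi^z(P_s\phi)=\lim_tP_{t+s}\phi(w)=\pi^z(\phi)$. Any invariant probability measure $\pi$ satisfies $\pi(\phi)=\pi(P_t\phi)\to\pi^z(\phi)$ for bounded Lipschitz $\phi$, so $\pi=\pi^z$.

Lemma~\ref{contr} also gives $|Y^z(t;0)-Y^{z'}(t;0)|\le K_2|z-z'|/\gamma$. Consequently $\bar b(z)=\lim_t\E b(z,Y^z(t;0))$ is Lipschitz, with constant $K_1(1+K_2/\gamma)$.

Finally, take $\phi=b(z,\cdot)-\bar b(z)$, so that $|\phi|\le2M$ and $\pi^z(\phi)=0$. Letting $s\to\infty$ in \eqref{mix} gives $|P_t\phi(w)|\le c_z\e^{-\gamma t}(1+|w|)$. By self-similarity of $Z$, the process $Y^{\vv,z}$ has the law of $Y^z(\cdot/\vv;y)$, so it is Markov with semigroup $(P_{h/\vv})$. By \eqref{mom}, $\int_0^T\E|P_{h/\vv}\phi(Y^{\vv,z}(u))|\dd h\le c_z\vv$ for all $u$. Now \eqref{lln} follows from \eqref{cov} and the Cauchy--Schwarz inequality.
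\end{proof}

\begin{proof}[Proof of Theorem~\ref{coupled}]
Fix $\delta>0$. The process $\bar X$ belongs to $L^1(0,T;L^1(\Omega;H))$. Step functions are dense in this space, and finitely valued random variables are dense in $L^1(\Omega;H)$. So there are deterministic times $0=t_0<\dots<t_N=T$, a finite set $F\subset H$, and an $F$-valued process $U$, constant in time on each $I_j=[t_j,t_{j+1})$, such that
\[
\int_0^T\E|\bar X(t)-U(t)|\dd t\le\delta.
\]
The process $U$ does not depend on $\vv$, and it need not be adapted. We write $c_U$ for constants that may depend on $U$ but not on $\vv$. Put
\[
V^\vv(t)=\sum_{z\in F}\one_{\{U(t)=z\}}Y^{\vv,z}(t).
\]
Then $D=X^\vv-\bar X$ has the form required in Lemma~\ref{key}, with the bounded processes
\[
G=b(U,V^\vv)-\bar b(U),\qquad R=\{b(X^\vv,Y^\vv)-b(U,V^\vv)\}+\{\bar b(U)-\bar b(\bar X)\}.
\]

On each $I_j$, the path of $G$ coincides with one of the finitely many paths $b(z,Y^{\vv,z})-\bar b(z)$, $z\in F$. Summing over all of them and using \eqref{lln}, we get
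\begin{equation}\label{Gbound}
\E\Big|\int_s^tG(u)\dd u\Big|
\le\sum_{j<N}\sum_{z\in F}\E\Big|\int_{[s,t]\cap I_j}\{b(z,Y^{\vv,z}(u))-\bar b(z)\}\dd u\Big|
\le c_U\sqrt{\vv(t-s)}.
\end{equation}

To bound $R$, apply Lemma~\ref{contr} to $Y^\vv$ and $Y^{\vv,z}$. Almost surely it holds for all $z\in F$ at once, so we may take $z=U(t)$. If $t\in I_j$ and $s\le t$, then
\[
|X^\vv(s)-U(t)|\le|X^\vv(s)-U(s)|+\diam(F)\one_{\{s<t_j\}},
\]
and therefore
\[
|Y^\vv(t)-V^\vv(t)|\le\frac{K_2}{\vv}\int_0^t\e^{-\gamma(t-s)/\vv}|X^\vv(s)-U(s)|\dd s+\frac{K_2}{\gamma}\diam(F)\,\e^{-\gamma(t-t_j)/\vv}.
\]
Integration in time gives, for every $t\le T$,
\[
\int_0^t|Y^\vv(s)-V^\vv(s)|\dd s\le\frac{K_2}{\gamma}\int_0^t|X^\vv(s)-U(s)|\dd s+\frac{NK_2\diam(F)}{\gamma^2}\,\vv.
\]
Now use $|X^\vv-U|\le|D|+|\bar X-U|$ and the Lipschitz bounds for $b$ and $\bar b$. With $K=2K_1(1+K_2/\gamma)$, we obtain
\begin{equation}\label{Rbound}
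\int_0^t\E|R(s)|\dd s\le K\delta+c_U\vv+K\int_0^t\E|D(s)|\dd s.
\end{equation}

By \eqref{Gbound} and \eqref{Rbound}, Lemma~\ref{key} applies in $L^1$ and yields
\[
\sup_{t\le T}\E|D(t)|\le(1+3\sqrt T)\,\e^{KT}\big(K\delta+c_U\sqrt\vv\big).
\]
The constant $K$ does not depend on $U$. Letting $\vv\to0$ and then $\delta\to0$ proves the theorem for $p=1$. Since $|G+R|\le2M$, we have $|D|\le2M/\lambda_1$, and the result follows for every $p\ge1$.
\end{proof}

\begin{rem}
Because $U$ is fixed before $\vv\to0$, the size of $c_U$ is irrelevant. This is why we need neither the dependence of $c_z$ on $z$ nor a modulus of continuity for $X^\vv$ or $\bar X$. For the same reason Theorem~\ref{coupled}, like \cite[Theorem 3.1]{BYY}, states no rate. Rates under additional assumptions are given in \cite{KSS,LSWX,SX}.
\end{rem}

\end{document}
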